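# Duality, surgery, and the Khovanov–Seidel intersection formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanov and Seidel showed that the ranks of morphism groups in the derived category of their ring $A_m$ are twice the geometric intersection numbers of curves on a punctured disc, and deduced that the braid group acts faithfully on that category. We give a short proof, by an induction on the intersection number in which the only algebraic step is an application of duality. The argument works over $\mathbb Z$ and also yields the bigraded form of the formula.

## 1. Introduction

### 1a. Generalities

Suppose that objects of a triangulated category are attached to the arcs on a surface, so that joining two arcs at a common endpoint corresponds to taking a cone. Exactness then bounds the dimensions of morphism spaces from above by intersection numbers. The difficulty is the lower bound: one must show that certain connecting maps vanish. The usual method is to write down the complex attached to each arc and to compute with it.

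Here we use instead the fact that two arcs can be joined in two ways, passing on either side of their common endpoint. The two results are the cones of morphisms $\varphi:A\to B$ and $\psi:B\to A$, which are dual to each other. If $\psi$ acts nontrivially on $\operatorname{Hom}(Y,-)$, then duality forces $\varphi$ to factor through $Y$, and this can be used to show that $\varphi$ acts trivially. Thus cancellation for one of the two arcs rules out cancellation for the other. In an induction, the first arc will be the simpler one, and its cancellation will already be known. No normal forms for curves are needed, and the only complexes that we write down have two terms.

### 1b. The results

Consider the quiver with vertex set $\mathbb Z$ and arrows $(i|i\pm1)$, graded by $\deg(i|i+1)=0$ and $\deg(i+1|i)=1$. The *zigzag ring* $\Lambda$ is its path ring modulo the relations
$$(i-1|i|i+1)=(i+1|i|i-1)=0,\qquad (i|i+1|i)=(i|i-1|i).$$
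The ring $A_m$, $m\ge1$, is obtained by keeping the paths with both ends in $\{0,\dots,m\}$ and setting $(0|1|0)=0$. Write $P_i=A_m(i)$, where $(i)$ is the path of length zero. Let $\{1\}$ raise the internal grading, and let $[1]$ be the translation of complexes. For $1\le i\le m$ there are mutually inverse functors
$$\mathcal R_iX=\operatorname{Cone}\big(P_i\otimes (i)X\to X\big),\qquad \mathcal R_i^{-1}X=\operatorname{Cone}\big(X\to P_i\otimes(i)X\{-1\}\big)[-1],\tag{1.1}$$
given by evaluation and coevaluation. They generate an action $\sigma\mapsto\mathcal R_\sigma$ of the braid group $B_{m+1}$ on the bounded derived category of finitely generated graded $A_m$-modules [KS, §2d]; see also [RZ, ST].

Mark the integers in $\mathbb C$ and put $b_i=[i-1,i]$. Let $D$ be the disc with diameter $[-\frac12,m+\frac12]$, and put $\bar b_i=b_i\cap D$. The generator $\sigma_i$ acts by the anticlockwise half twist $t_i$ along $b_i$, and $f_\sigma$ denotes a diffeomorphism representing $\sigma$. The geometric intersection number $I(c_0,c_1)$ is the minimum, over transverse representatives of the isotopy classes, of the number of crossings plus half the number of common marked endpoints. If both curves end at $-\frac12\in\partial D$, that end of $c_0$ is first moved slightly anticlockwise.

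**Theorem 1.1** (Khovanov–Seidel). *For $\sigma\in B_{m+1}$ and $0\le i,j\le m$, the abelian group*
$$\bigoplus_{r_1,r_2}\operatorname{Hom}\big(P_i,\mathcal R_\sigma P_j[r_1]\{-r_2\}\big)\tag{1.2}$$
*is free of rank $2\,I(\bar b_i,f_\sigma(\bar b_j))$.*

**Corollary 1.2.** *If $\sigma\ne1$, then $\mathcal R_\sigma$ is not isomorphic to the identity functor.*

These are proved in Sections 2–4. Section 5 recalls the bigraded intersection number $I^{\rm bigr}$ and adds the refinement [KS, §4c].

**Theorem 1.3.** *The Poincaré polynomial $\sum_{r_1,r_2}\operatorname{rk}\operatorname{Hom}(P_i,\mathcal R_\sigma P_j[r_1]\{-r_2\})\,q_1^{r_1}q_2^{r_2}$ is the bigraded intersection number of $\bar b_i$ and $f_\sigma(\bar b_j)$, taken with their standard bigradings.*

From [KS] we take only what the statements presuppose: the existence of the action, and the definitions of $I$ and $I^{\rm bigr}$. The Floer-theoretic analogue of Theorem 1.1 is a separate result of [KS], with an independent proof, and is not treated here.

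*Note.* The original proof attaches a complex to each curve in normal form, and follows the action of a generator through a list of local types. Closest to our argument are those of Qiu [Q], Qiu–Zhou [QZ] and Ikeda–Qiu–Zhou [IQZ], for more general surfaces. They too split arcs and use exact triangles inductively, but they control the maps through a string model. Christ [C] obtains related formulae from perverse schobers. Brav and Thomas [BT] prove faithfulness by Garside theory, without the intersection formula.

Surgery at a first intersection point is a classical device [H]. Duality has been used to compare spherical twists with Dehn twists in [K, V, BK], where one also finds versions of the fact, used in Lemma 4.1, that a twist determines its spherical object. Lemma 2.2(b) is a categorical counterpart of the relation $\max(f(\alpha\beta),f(\beta\alpha))=f(\alpha)+f(\beta)$ in Luo's characterization of intersection functions [L]. Our contribution is to let that lemma drive the whole induction.

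## 2. The braid group action over the zigzag ring

We work over $\Lambda$, which has a perfect duality and an unlimited supply of vertices, and then explain how to return to $A_m$. Fix a field $k$.

### 2a. The category of complexes

Put $Q_i=(\Lambda\otimes k)(i)$ for $i\in\mathbb Z$. Let $\mathcal C$ be the homotopy category of bounded complexes of finite sums of the modules $Q_i\{r\}$. A *shift* is any functor $[r_1]\{r_2\}$, and $X\sim Y$ means that $X$ is isomorphic to a shift of $Y$. Set
$$\operatorname{Hom}^*(X,Y)=\bigoplus_{r_1,r_2}\operatorname{Hom}(X,Y[r_1]\{-r_2\}),\qquad h(X,Y)=\dim\operatorname{Hom}^*(X,Y).$$
Elements of these spaces are always taken to be homogeneous. Since $\operatorname{Hom}^*(Q_i,Q_j)=(i)\Lambda(j)\otimes k$, we have $h(Q_i,Q_j)=2,1,0$ for $|i-j|=0,1,\ge2$ respectively. Moreover $\operatorname{End}^*(Q_i)=k[\epsilon]/\epsilon^2$, with $\epsilon$ of bidegree $(0,1)$.

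The formulae (1.1) define $\mathcal R_i^{\pm1}$ on $\mathcal C$ for all $i\in\mathbb Z$. Any computation involves only finitely many vertices, which can be identified with nonzero vertices of some $A_N$. Hence the braid group $B_\infty$ on the generators $\sigma_i$, $i\in\mathbb Z$, acts on isomorphism classes of objects, preserving $\operatorname{Hom}^*$, shifts and exact triangles. Directly from (1.1),
$$\mathcal R_jQ_j\cong Q_j[1]\{1\},\qquad \mathcal R_lQ_j\cong Q_j\quad(|l-j|\ge2).\tag{2.1}$$
For $|l-j|=1$ and $d=\deg(j|l)$, the same formulae give
$$\mathcal R_jQ_l\cong\operatorname{Cone}\big(Q_j\{d\}\xrightarrow{(j|l)}Q_l\big)\cong\mathcal R_l^{-1}Q_j[1]\{d\}.\tag{2.2}$$

### 2b. Duality

**Lemma 2.1.** *There are linear forms $\operatorname{tr}:\operatorname{End}^*(X)\to k$ such that $\operatorname{tr}(fg)=\pm\operatorname{tr}(gf)$, and such that $\operatorname{tr}(gf)$ is a perfect pairing between $\operatorname{Hom}^*(X,Y)$ and $\operatorname{Hom}^*(Y,X)$.*

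*Proof.* Let $\tau$ be the linear form on $\Lambda\otimes k$ which is $1$ on the loops $(i|i+1|i)$ and $0$ on idempotents and arrows. Then $\tau(uv)=\tau(vu)$, and this pairs $\operatorname{Hom}^*(Q_i,Q_j)$ perfectly with $\operatorname{Hom}^*(Q_j,Q_i)$. For an endomorphism of a complex, apply $\tau$ to the diagonal entries and take the alternating sum. The resulting pairing between the two Hom complexes is perfect, graded symmetric and compatible with the differentials. It therefore induces a perfect pairing on cohomology. $\square$

**Lemma 2.2.** *Suppose that $\operatorname{Hom}^*(A,B)$ and $\operatorname{Hom}^*(B,A)$ are one-dimensional, with generators $\varphi$ and $\psi$. Let $C$ and $C'$ be the cones of $\varphi$ and $\psi$. Let $Y$ be an object with*
$$h(Y,C')<h(Y,A)+h(Y,B).$$
*Then $h(X,C)=h(X,A)+h(X,B)$ in each of the following cases:*

(a) *$h(X,Y)=0$;*

(b) *$X=Y$, $\operatorname{End}^*(X)\cong k[\epsilon]/\epsilon^2$, and no shift of $X$ is a retract of $A$ or $B$.*

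*Proof.* By the long exact sequence for $C'$, there is an $f\in\operatorname{Hom}^*(Y,B)$ with $\psi f\neq0$. Choose $g\in\operatorname{Hom}^*(A,Y)$ with $\operatorname{tr}(g\psi f)\ne0$. Then $\operatorname{tr}(fg\psi)\neq0$, so $fg\ne0$. After rescaling,
$$\varphi=fg.$$

By the long exact sequence for $C$, we have to show that $\varphi u=0$ for all $u\in\operatorname{Hom}^*(X,A)$. In case (a), already $gu=0$. In case (b), suppose $\varphi u\ne0$. Duality provides $v\in\operatorname{Hom}^*(B,X)$ with $(vf)(gu)\neq0$. Both factors lie in $k[\epsilon]/\epsilon^2$, so one of them is invertible. This makes a shift of $X$ a retract of $B$ or of $A$, contrary to assumption. $\square$

### 2c. Comparison with $A_m$

Put $E_i=Q_i$ for $1\le i\le m$, and
$$E_0=\mathcal R_{-1}^{-1}Q_0=\{Q_0\to Q_{-1}\{-1\}\},$$
with $Q_0$ in degree zero.

**Lemma 2.3.** *For $\sigma\in B_{m+1}$ and $0\le i,j\le m$, the space $\operatorname{Hom}^*(P_i,\mathcal R_\sigma P_j)$, computed over $A_m\otimes k$, is isomorphic to $\operatorname{Hom}^*(E_i,\mathcal R_\sigma Q_j)$ as a bigraded space.*

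*Proof.* The complexes $X$ built from $Q_0,\dots,Q_m$ are preserved by $B_{m+1}$. Let $\pi X$ be the result of replacing each $Q_l$ by $P_l\otimes k$, and $(0|1|0)$ by zero. For $1\le i\le m$ we have $(i)X=(i)\pi X$. So $\pi$ commutes with $\mathcal R_i$, and hence with $\mathcal R_\sigma$. This also settles the case $i\geq1$.

For $i=0$, left multiplication by $(0|{-1})$ takes $(-1|0)$ to $(0|1|0)$. It therefore gives an exact sequence of complexes
$$0\to(-1)X\{1\}\to(0)X\to(0)\pi X\to0.$$
The Hom complex from $E_0$ to $X$ is the cone of the first map, so it is quasi-isomorphic to $(0)\pi X$. $\square$

## 3. Geometric intersection numbers

This section contains the topological half of the induction, which consists of one surgery and one choice of an auxiliary arc.

### 3a. Arcs in the plane

An *arc* is an embedded path in $\mathbb C$ joining two distinct integers and avoiding all others, considered up to isotopy. Thus $I(c,c)=1$. Two arcs are *adjacent* if their intersection number is $\frac12$. We use the following standard facts [FM, Chapters 1 and 9].

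* Transverse representatives realize $I$ if and only if they bound no bigon without marked points in its interior. Here one corner of the bigon may be a common endpoint. In particular, the geodesic representatives for the hyperbolic metric on $\mathbb C\setminus\mathbb Z$ realize $I$ for all pairs of distinct arcs at once.
* $B_\infty$ acts transitively on arcs, on ordered pairs of disjoint arcs, and on ordered pairs of adjacent arcs.
* The half twist $t_c$ along an arc satisfies $ft_cf^{-1}=t_{f(c)}$.

Let $a,b$ be adjacent, with common endpoint $p$. Push $a\cup b$ off $p$, into the sector swept clockwise from $a$ to $b$, and call the result $a\#b$. Pushing to the other side gives $b\#a$. For $(a,b)=(b_1,b_2)$, and hence in general, one sees that
$$t_a(b)=a\#b=t_b^{-1}(a).\tag{3.1}$$

### 3b. Surgery

We say that two distinct arcs *cross* if their geodesic representatives do.

**Lemma 3.1.** *Suppose that $y$ crosses $c$, and has an endpoint $p$ which is not an endpoint of $c$. Then $c=a\#b$ for adjacent arcs $a,b$ meeting at $p$, such that*

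(a) *$c'=b\#a$ satisfies $I(y,c')<I(y,c)$;*

(b) *$I(x,a)+I(x,b)=I(x,c)$ if $x=y$ or $I(x,y)=0$.*

*Proof.* Take geodesic representatives. Follow $y$ from $p$ to its first crossing with $c$, and push $c$ along this segment until it reaches $p$. It then breaks into two adjacent arcs, which we name so that $c=a\#b$. Pushing on past $p$ produces $c'$ and removes one crossing with $y$. This proves (a).

If $x$ is disjoint from $y$, the passage from $c$ to $a\cup b$ changes no intersection with $x$. If $x=y$, it replaces one crossing by two common endpoints. Either way, $I(x,a)+I(x,b)\le I(x,c)$.

For the reverse inequality, note that $x\ne a,b$. Indeed, $a$ and $b$ meet $y$ at $p$, and do not cross $c$. Take geodesic representatives of $x,a,b$, and draw $c$ by pushing $a\cup b$ off $p$. If $x$ does not end at $p$, the count of intersections with $x$ is unchanged. If it does, two common endpoints are replaced by at most one crossing. $\square$

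**Lemma 3.2.** *If $x\ne c$ have the same two endpoints, there is an arc $y$ with $I(x,y)=0$ which crosses $c$ and satisfies $I(y,c)\le I(x,c)$.*

*Proof.* Take geodesic representatives. If they have $n$ crossings, then $I(x,c)=n+1$. Call the components of $\mathbb C\setminus(x\cup c)$ regions. The unbounded region contains a marked point $u$. Some bounded region contains a marked point $v$. Otherwise $x\cup c$, together with the bounded regions, would have a disc neighbourhood containing only two marked points, and $x$ would be isotopic to $c$.

Let $\ell$ be the boundary of a thin neighbourhood of $x$. It meets $c$ in $2n+2$ points. Since $c$ alone does not separate the plane, every region has a segment of $x$ in its boundary, and therefore meets $\ell$. Join $u$ and $v$ to $\ell$ inside their regions. Connect the two paths along a side of $\ell$ which contains at most $n+1$ points of $c$.

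The resulting arc $y$ is disjoint from $x$, and $I(y,c)\le n+1$. Its geodesic representative misses $x$ and joins different regions, so it crosses $c$. $\square$

### 3c. Curves on the disc

Put $e_i=b_i$ for $1\le i\le m$, and $e_0=t_{-1}^{-1}(b_0)$.

**Lemma 3.3.** *For $\sigma\in B_{m+1}$ and $0\le i,j\le m$, we have $I(\bar b_i,f_\sigma(\bar b_j))=I(e_i,f_\sigma(b_j))$.*

*Proof.* The arc $e_0$ runs from $-2$ to $0$, passing below $-1$. We can draw it so that $e_0\cap D$ is $\bar b_0$ with its boundary point moved slightly anticlockwise. Then $e_i$ and $f_\sigma(b_j)$ are disjoint outside $D$, and each meets $D$ in a connected set. So any bigon between them lies in $D$. Representatives which realize $I$ in $D$ therefore realize it in the plane. $\square$

## 4. Arcs and complexes of projective modules

We attach an object of $\mathcal C$ to each arc, carry out the induction, and deduce Theorem 1.1 and Corollary 1.2.

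### 4a. The object associated to an arc

**Lemma 4.1.** *The rule $X_c=\mathcal R_\sigma Q_j$ for $c=f_\sigma(b_j)$ is well defined up to shift.*

*Proof.* It suffices to show that $f_\sigma(b_j)=b_l$ implies $X\sim Q_l$, where $X=\mathcal R_\sigma Q_j$. We have $\sigma_l\sigma=\sigma\sigma_j$, so $\mathcal R_lX\cong X[1]\{1\}$ by (2.1). In the exact triangle
$$Q_l\otimes(l)X\to X\to\mathcal R_lX$$
the second map vanishes, because $\operatorname{End}^*(X)\cong\operatorname{End}^*(Q_j)$ lies in cohomological degree zero. Hence $X$ is a retract of a finite sum of shifts of $Q_l$. As $\operatorname{End}(X)=k$, it is a retract of one summand, and so is isomorphic to that summand. $\square$

Write $h(x,c)=h(X_x,X_c)$. By transitivity, Section 2a and (3.1), we have the following.

* **(X1)** $\operatorname{End}^*(X_c)\cong k[\epsilon]/\epsilon^2$.
* **(X2)** $h(x,c)=2I(x,c)$ if $x=c$ or $I(x,c)\le\frac12$.
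* **(X3)** If $a,b$ are adjacent, then $X_{a\#b}$ is, up to shift, the cone of a generator of $\operatorname{Hom}^*(X_a,X_b)$.

### 4b. Intersection numbers and dimensions of morphism spaces

**Proposition 4.2.** *For all arcs $x$ and $c$, we have $h(x,c)=2I(x,c)$.*

*Proof.* We use induction on $I(x,c)\in\frac12\mathbb Z$. By (X2), assume that $x\ne c$ and $I(x,c)\ge1$. If $x$ and $c$ have the same two endpoints, let $y$ be as in Lemma 3.2. Otherwise put $y=x$. In both cases $y$ crosses $c$, has an endpoint not on $c$, and satisfies $I(y,c)\le I(x,c)$. Let $a,b,c'$ be the arcs given by Lemma 3.1.

Each of $a,b$ shares an endpoint with $x$, and also one with $y$. By Lemma 3.1, the five numbers
$$I(x,a),\quad I(x,b),\quad I(y,a),\quad I(y,b),\quad I(y,c')$$
are therefore all smaller than $I(x,c)$. The induction hypothesis gives
$$h(y,c')=2I(y,c')<2I(y,c)=h(y,a)+h(y,b).$$
By (X3), this is the inequality required in Lemma 2.2, with $A=X_a$, $B=X_b$, $C=X_c$, $C'=X_{c'}$ and $Y=X_y$. Provided that $X=X_x$ falls under one of the two cases of that lemma, we conclude that
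$$h(x,c)=h(x,a)+h(x,b)=2I(x,a)+2I(x,b)=2I(x,c).$$

If $y\ne x$, then $h(x,y)=0$, which is case (a). If $y=x$, we check case (b). By (X1) and the symmetry between $a$ and $b$, it is enough to show that $X_x\not\sim X_a$. Note that $x\neq a$, since $x$ crosses $c$.

* If $x$ and $a$ share only one endpoint, then $h(x,a)=2I(x,a)$ is odd, whereas $h(x,x)=2$.
* If they share both, Lemma 3.2 gives an arc $y'$ with $I(y',x)=0$ and $0<I(y',a)\le I(x,a)$. By induction, $h(y',x)=0\ne h(y',a)$. $\square$

*Proof of Theorem 1.1.* The group (1.2) is the cohomology of $(i)\mathcal R_\sigma P_j$, a bounded complex of finitely generated free abelian groups. Since $E_i\sim X_{e_i}$, Lemmas 2.3 and 3.3 and Proposition 4.2 show that its cohomology with coefficients in any field has dimension $2I(\bar b_i,f_\sigma(\bar b_j))$. Comparing $\mathbb Q$ with the fields $\mathbb F_p$ shows that there is no torsion. $\square$

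*Proof of Corollary 1.2.* Suppose $\mathcal R_\sigma\cong\mathrm{id}$. Let $c$ be any curve in $D$ from $-\frac12$ to a marked point. Write $c=f_\rho(\bar b_0)$, and put $d=f_\sigma(c)$. Theorem 1.1, applied to $\rho^{-1}\sigma^{\pm1}\rho$ with $i=j=0$, gives
$$I(c,d)=I(d,c)=\tfrac12.$$
Since $I(c,d)=\frac12$, the two curves can be drawn so as to meet only at their two ends. They then bound a disc. Separating the boundary ends in the opposite order creates one crossing. If the disc contained a marked point, this crossing could not be removed, and $I(d,c)$ would be $\frac32$. Hence $d$ is isotopic to $c$.

So $f_\sigma$ preserves every such curve. A suitable collection of $m+1$ of them cuts $D$ into a disc, and the Alexander method [FM, §2.3] gives $\sigma=1$. $\square$

## 5. Gradings

The long exact sequences in Section 4b split. To obtain Theorem 1.3, it remains only to keep track of the shifts.

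### 5a. Bigraded intersection numbers

Let $w(z)=\sin\pi z$. Only the homotopy class of $w:\mathbb C\setminus\mathbb Z\to\mathbb C^*$ matters, so on $D$ one may equally use a polynomial with simple zeros at the marked points. A *bigrading* of an arc $c$, parametrized by $\gamma$, is a continuous lift $\tilde c$ to $\mathbb R^2$ of
$$\tfrac1{2\pi}\Big(\arg\big(\gamma'^{\,2}/w(\gamma)^2\big),\ \arg(-w(\gamma))\Big)\in(\mathbb R/\mathbb Z)^2,$$
extended to the endpoints by continuity. For $r\in\mathbb Z^2$, let $\chi(r)$ add $r$ to the bigrading, and write $q^r=q_1^{r_1}q_2^{r_2}$. A diffeomorphism $f_\sigma$ acts on bigraded arcs by the lift which is trivial near infinity.

The local index at a transverse intersection point $z$ is
$$\mu(\tilde c_0,\tilde c_1;z)=\lceil\tilde c_1(z)-\tilde c_0(z)\rceil,$$
rounded up in each coordinate. This agrees with [KS, §3d]: the clockwise rotation from $c_0$ to $c_1$ used there lowers one coordinate by an amount in $(0,1)$, and leaves the other unchanged. It lowers the first coordinate at a crossing, and the second at an endpoint.

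For representatives realizing $I$, the number $I^{\rm bigr}(\tilde c_0,\tilde c_1)$ is the sum of $(1+q_1^{-1}q_2)q^\mu$ over the crossings and of $q^\mu$ over the common endpoints. It is invariant under isotopy and under braids. The standard bigradings are normalized by $\mu(\tilde b_i,\tilde b_{i+1})=(0,0)$, so that $\mu(\tilde b_{i+1},\tilde b_i)=(0,1)$.

We need one local computation. Near the common endpoint of adjacent arcs $a,b$, we may take that point to be $0$, and $w(z)=-z$. Let $a$ and $b$ be the upper and lower imaginary half-axes, and let $c=a\#b$ be the line $\operatorname{Re}z=\delta>0$. Up to an overall shift,
$$\tilde c=\big(-\tfrac12-\tfrac{\arg z}{\pi},\ \tfrac{\arg z}{2\pi}\big).$$
Letting $\delta\to0$ induces the bigradings $\tilde a=(-1,\frac14)$ and $\tilde b=(0,-\frac14)$. So $\mu(\tilde a,\tilde b)=(1,0)$. Conversely, whenever this index condition holds, the two bigradings glue to a bigrading $\tilde a\#\tilde b$.

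The positive real axis, with bigrading $(0,0)$, has local indices $(0,0)$, $(-1,1)$ and $(0,0)$ with $\tilde c$, $\tilde a$ and $\tilde b$ respectively. Its crossing with $c$ thus contributes exactly as much as the two endpoints which replace it. By Lemma 3.1(b), the arcs $a,b$ drawn in the proof of that lemma realize their intersection numbers with $x$. In that situation, therefore,
$$I^{\rm bigr}(\tilde x,\tilde a\#\tilde b)=I^{\rm bigr}(\tilde x,\tilde a)+I^{\rm bigr}(\tilde x,\tilde b).\tag{5.1}$$

Half twists act by
$$t_a(\tilde a)=\chi(-1,1)\tilde a,\qquad t_a(\tilde b)=\tilde a\#\tilde b=t_b^{-1}(\tilde a)\quad\text{if }\mu(\tilde a,\tilde b)=(1,0).\tag{5.2}$$
For the first formula, perform the twist gradually, moving the two zeros of $w$ with it. At the midpoint of $a$, the tangent turns by $\pi$ and $w$ turns by $2\pi$. The second formula follows from (3.1), since a half twist along one arc does not move the far end of the other.

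### 5b. The bigraded formula

**Lemma 5.1.** *The rule $X_{\tilde c}=\mathcal R_\sigma Q_j[-r_1]\{r_2\}$ for $\tilde c=\chi(r)f_\sigma(\tilde b_j)$ is well defined up to isomorphism.*

*Proof.* We must show that $f_\sigma(\tilde b_j)=\chi(r)\tilde b_l$ implies $\mathcal R_\sigma Q_j\cong Q_l[-r_1]\{r_2\}$. This property is preserved under composition and inversion. By (2.1) and (5.2), it holds when $\sigma=\sigma_j$, and when $\sigma=\sigma_i$ with $|i-j|\ge2$.

It also holds when $\sigma=\sigma_j\sigma_l$ with $|j-l|=1$. Indeed, put $d=\deg(l|j)$, so that $\mu(\chi(-1,d)\tilde b_l,\tilde b_j)=(1,0)$. Then (5.2) and (2.2) give
$$t_jt_l(\tilde b_j)=\chi(-1,d)\tilde b_l,\qquad \mathcal R_j\mathcal R_lQ_j\cong Q_l[1]\{d\}.$$

For general $\sigma$, work in a finite braid group $\langle\sigma_n,\dots,\sigma_N\rangle$ containing $\sigma$, $\sigma_j$ and $\sigma_l$. Composing with the moves just considered, we may assume $j=l=n$. Then $\sigma$ commutes with $\sigma_n$. The centralizer of $\sigma_n$ in this group is generated by
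$$\sigma_n,\qquad(\sigma_{n+1}\sigma_n)(\sigma_n\sigma_{n+1}),\qquad\sigma_{n+2},\dots,\sigma_N$$
[FRZ], and all of these have been dealt with. $\square$

*Proof of Theorem 1.3.* Let $p(\tilde x,\tilde c)$ be the Poincaré polynomial of $\operatorname{Hom}^*(X_{\tilde x},X_{\tilde c})$. We claim that $p=I^{\rm bigr}$.

Both sides are invariant under braids. Both are multiplied by $q^r$ when $\chi(r)$ is applied to $\tilde c$, and by $q^{-r}$ when it is applied to $\tilde x$. On $(\tilde b_1,\tilde b_1)$, $(\tilde b_1,\tilde b_2)$ and $(\tilde b_1,\tilde b_3)$, both take the values $1+q_2$, $1$ and $0$. This covers the initial cases (X2).

Transporting the triangle $Q_2\to\mathcal R_1Q_2\to Q_1[1]$ by braids and shifts gives exact triangles
$$X_{\tilde b}\to X_{\tilde a\#\tilde b}\to X_{\tilde a}.$$
In the inductive step of Proposition 4.2 we have $h(x,c)=h(x,a)+h(x,b)$. The associated long exact sequence therefore breaks into short ones, and
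$$p(\tilde x,\tilde a\#\tilde b)=p(\tilde x,\tilde a)+p(\tilde x,\tilde b).$$
Together with (5.1), this proves the claim by induction.

Finally, $E_0$ is the object attached to $t_{-1}^{-1}(\tilde b_0)$, whose bigrading agrees with that of $\tilde b_0$ near the point $0$. So the identification of intersection points in Lemma 3.3 preserves local indices. Lemma 2.3, with $k=\mathbb Q$, completes the proof. $\square$
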